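\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label={\textup{(\arabic*)}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mnorm}[1]{\lVert #1\rVert_{M}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\VN}{VN}

\title[Uniformly ergodic positive definite multipliers]{A short proof of the
characterization of uniformly ergodic positive definite multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier algebra, positive definite function, multiplier, uniformly
mean ergodic operator, Kadison--Schwarz inequality}

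\begin{document}

\begin{abstract}
A continuous positive definite function $\phi$ on a locally compact group $G$,
with $\phi(e)=1$, acts on the Fourier algebra $A(G)$ as a multiplier $M_\phi$.
A theorem of Galindo, Jord\'a and Rodr\'iguez-Arenas states that three
conditions are equivalent: $M_\phi$ is uniformly mean ergodic; $1$ is isolated
in the spectrum of $M_\phi$; the subgroup $H_\phi=\phi^{-1}(\{1\})$ is open and
some power of $\phi$ lies at multiplier distance less than $1$ from the span of
the characteristic functions of its left cosets. We give a short proof, valid
for every $G$, in which the difficult implication comes from applying the
Schwarz inequality to the square of a Ces\`aro mean. The proof exhibits the
approximating function, and the criterion for norm convergence of the powers of
$M_\phi$ follows at once.
\end{abstract}

\maketitle

\section{Introduction}

A random walk on a compact abelian group can be studied through the
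Fourier--Stieltjes transform of its law, a positive definite function that
multiplies the Fourier algebra of the dual group. This description makes sense
on any locally compact group $G$. A continuous positive definite function
$\phi$ with $\phi(e)=1$ gives a contraction $M_\phi u=\phi u$ of $A(G)$, and
one may ask when its Ces\`aro means converge in the operator norm.

Following their work on convolution operators \cite{GJR1}, Galindo, Jord\'a and
Rodr\'iguez-Arenas answered this question in two ways in \cite{GJR2}. The means
converge exactly when $1$ is isolated in the spectrum of $M_\phi$
\cite[Theorem 3.3]{GJR2}, and exactly when $H_\phi=\phi^{-1}(\{1\})$ is open
and $\phi$ is spread-out modulo $H_\phi$ \cite[Theorem 3.11]{GJR2}. Their proof
of the first statement compares the resolvents of $M_\phi$ on $A(G)$ and on
$C_b(G)$, using the Dunford--Lin theorem and an extension theorem for
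vector-valued holomorphic functions. The difficult part of the second is that
uniform mean ergodicity forces $\phi$ to be spread-out. There they argue by
contradiction. A character of a quotient of an algebra of multipliers is
extended to an element $T$ of the enveloping von Neumann algebra of $C^*(G)$,
and $T^*T$ is then analyzed by means of the Arens product and a quasi-regular
representation. The converse goes through the Gelfand spectrum of the Fourier
algebra of $G/H_\phi$.

We prove both statements directly, as Theorems \ref{T:spectrum} and
\ref{T:main}. The main observation is that $\phi^{n+1}$ occurs $n$ times in the
expansion of $(\phi+\dots+\phi^n)^2$. By positivity, a \emph{power} of $\phi$
is therefore controlled by the \emph{square of a mean} (Lemma \ref{L:key}).
When the means converge, their error is $O(1/n)$, so its square is small enough
to absorb the factor $n$ lost in the comparison. It follows that $\phi^n$ tends
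to $0$ in the multiplier norm outside the set $E_\phi$ where $|\phi|=1$, and
this set consists of finitely many cosets of $H_\phi$. The computation involves
only finite linear combinations of translation operators, and the other
implications take a few lines each. As corollaries we recover the results of
\cite{GJR2} on the powers of $M_\phi$, on convergence in the norm of $B(G)$ and
on quasi-compactness. No result of \cite{GJR1,GJR2} is used in the proofs. In
particular, we avoid a step of \cite{GJR2} that needs further justification for
nonamenable groups, see Remark \ref{R:step}.

The ingredients have precedents. Lin \cite{Lin} proved that a positive operator
on a Banach lattice whose means converge in norm to a finite rank projection is
quasi-compact, and Groh \cite{Groh} obtained uniform ergodic theorems of this
kind for Schwarz maps on von Neumann algebras. Passing from $x$ to $x^*x$ is a
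standard device in the latter theory, and it is also the idea behind the
element $T^*T$ of \cite{GJR2}. In the present problem, however, the limit
projection has infinite rank unless $H_\phi$ is finite. Lemma \ref{L:key} is a
two-norm inequality of the type introduced by Doeblin and Fortet \cite{DF}.
The proof of Theorem \ref{T:spectrum} is the classical functional calculus
argument, which goes back to Dunford \cite{Dun}; see Aiena and Laursen
\cite{AL} for related factorizations of multipliers.

\section{Preliminaries}

This section fixes the notation and lists the standard facts on which the
proofs rest. General references are \cite{Eym} and \cite{KL}.

\subsection{Multipliers and their means}

Throughout, $G$ is a locally compact group, $A(G)$ and $B(G)$ are its Fourier
and Fourier--Stieltjes algebras, and $P^1(G)$ is the set of continuous positive
definite functions $\psi$ with $\psi(e)=1$. The set $P^1(G)$ is closed under
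products.

A function $f$ with $fA(G)\subseteq A(G)$ defines a bounded operator
$M_fu=fu$ on $A(G)$. Under the norm $\mnorm{f}=\norm{M_f}$, these functions
form a commutative unital Banach algebra $MA(G)$ of continuous functions. It
contains $B(G)$, and $\norm{f}_\infty\le\mnorm{f}\le\norm{f}_{B(G)}$ for
$f\in B(G)$. In particular, $\mnorm{\psi}=1$ for $\psi\in P^1(G)$.

If $M_f$ is invertible, then $f$ has no zeros, because the functions in $A(G)$
have no common zero, and the inverse is $M_{1/f}$. Hence, for any $f\in MA(G)$,
the spectrum $\sigma(M_f)$ is the spectrum of $f$ in $MA(G)$, and it contains
$f(G)$.

For $\phi\in P^1(G)$ we put $\phi_{[n]}=\frac1n(\phi+\dots+\phi^n)$. The
operator $M_\phi$ is \emph{uniformly mean ergodic} if $(\phi_{[n]})_n$
converges in $MA(G)$.

\subsection{The action on $\VN(G)$}\label{S:action}

Let $\lambda$ be the left regular representation and let $\D$ be the linear
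span of $\lambda(G)$. This $*$-algebra is weak$^*$-dense in the von Neumann
algebra $\VN(G)=A(G)^*$, the duality being $\langle\lambda(s),u\rangle=u(s)$.
For $f\in MA(G)$ and $x\in\D$ we write $f\cdot x=M_f^*x$, that is,
\[
   f\cdot\sum_s a_s\lambda(s)=\sum_s f(s)a_s\lambda(s).
\]
By Kaplansky's density theorem \cite[Section II.4]{Tak}, the unit ball of $\D$
is weak$^*$-dense in that of $\VN(G)$. As $M_f^*$ is weak$^*$-continuous,
\begin{equation}\label{E:norm}
   \mnorm{f}=\sup\{\norm{f\cdot x}\colon x\in\D,\ \norm{x}\le1\}.
\end{equation}

Each $\psi\in P^1(G)$ has the form $\psi(s)=\langle\pi(s)\xi,\xi\rangle$ for a
unitary representation $\pi$ and a unit vector $\xi$. Its action satisfies the
Kadison--Schwarz inequality
\begin{equation}\label{E:KS}
   0\le(\psi\cdot x)^*(\psi\cdot x)\le\psi\cdot(x^*x),\qquad x\in\D.
\end{equation}
Indeed, given $x=\sum a_s\lambda(s)$, let $X=\sum a_s\,\pi(s)\otimes\lambda(s)$
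and let $V$ be the isometry $\eta\mapsto\xi\otimes\eta$. Then
$\psi\cdot x=V^*XV$ and $\psi\cdot(x^*x)=V^*X^*XV$, and $VV^*\le I$.

\subsection{The subgroups $H_\phi$ and $E_\phi$}

For $\phi=\langle\pi(\cdot)\xi,\xi\rangle\in P^1(G)$, let
\[
   H_\phi=\{s\in G\colon\phi(s)=1\},\qquad
   E_\phi=\{s\in G\colon|\phi(s)|=1\}.
\]
By the equality case of the Cauchy--Schwarz inequality, $\pi(s)\xi=\phi(s)\xi$
for $s\in E_\phi$. So $H_\phi\subseteq E_\phi$ are subgroups, and $\phi$ is
constant on the left cosets of $H_\phi$.

If $H$ is an open subgroup of $G$, the characteristic function $\cf_{sH}$ is
the coefficient given by $\delta_H$ and $\delta_{sH}$ of the representation of
$G$ on $\ell^2(G/H)$. Thus it has norm $1$ both in $B(G)$ and in $MA(G)$. The
closed linear span of these functions in $B(G)$ is Forrest's algebra $A(G/H)$
\cite{For}.

\begin{definition}[{\cite[Definition 3.6]{GJR2}}]
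Suppose that $\phi\in P^1(G)$ and that $H_\phi$ is open. We call $\phi$
\emph{spread-out modulo $H_\phi$} if $\mnorm{\phi^k-v}<1$ for some $k\ge1$ and
some $v\in A(G/H_\phi)$.
\end{definition}

In \cite{GJR2} this is expressed by saying that the function $\tilde\phi$
induced on $G/H_\phi$ is spread-out.

\section{Uniform mean ergodicity of $M_\phi$}

In the proofs of this section we abbreviate $H=H_\phi$ and $E=E_\phi$.

\subsection{The means and the spectrum}

We begin with the spectral characterization, which comes with a rate of
convergence.

\begin{theorem}\label{T:spectrum}
For $\phi\in P^1(G)$, each of the following conditions implies the others.
\begin{enumerate}
\item $M_\phi$ is uniformly mean ergodic.
\item $1$ is an isolated point of $\sigma(M_\phi)$.
\item $H_\phi$ is open, and there is a constant $C$ such that
      $\mnorm{\phi_{[n]}-\cf_{H_\phi}}\le C/n$ for all $n$.
\end{enumerate}
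\end{theorem}

\begin{proof}
Assume (1) and let $p_n(z)=\frac1n(z+\dots+z^n)$. The set $\sigma(M_\phi)$ lies
in the closed unit disc and contains $1=\phi(e)$. On this set
$|p_n-p_m|\le\mnorm{\phi_{[n]}-\phi_{[m]}}$ by the spectral mapping theorem, so
$(p_n)_n$ converges uniformly there. Its limit $\cf_{\{1\}}$ is then continuous
on $\sigma(M_\phi)$, which is (2).

Assume (2). Let $h(z)=0$ near $1$ and $h(z)=(1-z)^{-1}$ near the rest of
$\sigma(M_\phi)$, and define $g=h(\phi)\in MA(G)$ by the holomorphic functional
calculus. Point evaluations are characters of $MA(G)$, so $g(s)=h(\phi(s))$ for
all $s\in G$, and hence
\[
   1-\cf_H=(1-\phi)g .
\]
Thus $\cf_H$ is continuous and $H$ is open. Multiplying by $\phi_{[n]}$ gives
\[
   \phi_{[n]}-\cf_H=\tfrac1n(\phi-\phi^{n+1})g,
\]
so (3) holds with $C=2\mnorm{g}$. Clearly (3) implies (1).
\end{proof}

\subsection{The means and spread-out functions}

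Two lemmas are needed. The first will show that the powers of $\phi$ are
uniformly small outside finitely many cosets. The second converts uniform
estimates into estimates in the multiplier norm.

\begin{lemma}\label{L:cosets}
If $\phi\in P^1(G)$ and $1$ is isolated in $\phi(G)$, then $H_\phi$ has finite
index in $E_\phi$, and there is $r\in(0,1)$ such that $|\phi|\le r$ outside
$E_\phi$.
\end{lemma}

\begin{proof}
If either conclusion fails, there are points $s_j$ in pairwise distinct left
cosets of $H$ with $|\phi(s_j)|\to1$ (in the second case, take $|\phi(s_j)|$
strictly increasing). Passing to a subsequence, we may assume that
$\phi(s_j)\to z$ with $|z|=1$. Writing $\phi=\langle\pi(\cdot)\xi,\xi\rangle$,
we have
$\norm{\pi(s_j)\xi-z\xi}^2=2-2\operatorname{Re}(\bar z\phi(s_j))\to0$. Therefore
\[
   \phi(s_j^{-1}s_{j+1})=\langle\pi(s_{j+1})\xi,\pi(s_j)\xi\rangle\to1 .
\]
Since $s_j^{-1}s_{j+1}\notin H$, this contradicts the hypothesis.
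\end{proof}

\begin{lemma}\label{L:key}
Suppose that $\phi\in P^1(G)$, that $H_\phi$ is open, and that $f\in MA(G)$ is
constant on the left cosets of $H_\phi$. Then, for every $n\ge1$,
\[
   \mnorm{\phi^{n+1}f}^2\le n\norm{f}_\infty^2
      +n\mnorm{\phi_{[n]}-\cf_{H_\phi}}^2\,\mnorm{f}^2 .
\]
\end{lemma}

\begin{proof}
Take $x\in\D$ with $\norm{x}\le1$ and put $y=f\cdot x$. By \eqref{E:KS}, all
the operators $\phi^{i+j}\cdot(y^*y)$, $1\le i,j\le n$, are positive, and $n$
of the pairs $(i,j)$ have $i+j=n+1$. Using \eqref{E:KS} once more, we get
\begin{align*}
   (\phi^{n+1}\cdot y)^*(\phi^{n+1}\cdot y)
      &\le\phi^{n+1}\cdot(y^*y)\\
      &\le\frac1n\sum_{i,j=1}^n\phi^{i+j}\cdot(y^*y)
       =n\,(\phi_{[n]})^2\cdot(y^*y).
\end{align*}
As $\phi_{[n]}=1$ on $H$, we have $(\phi_{[n]})^2=\cf_H+(\phi_{[n]}-\cf_H)^2$.
Taking norms,
\begin{equation}\label{E:split}
   \norm{(\phi^{n+1}f)\cdot x}^2\le n\norm{\cf_H\cdot(y^*y)}
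      +n\mnorm{\phi_{[n]}-\cf_H}^2\,\mnorm{f}^2 .
\end{equation}

Now write $x=x_1+\dots+x_m$, where $x_i$ is in the span of $\lambda(s_iH)$ and
the cosets $s_iH$ are distinct. Then $y=\sum_i f(s_i)x_i$. Since $s^{-1}t\in H$
exactly when $sH=tH$, the action of $\cf_H$ fixes $x_i^*x_i$ and annihilates
$x_i^*x_j$ for $i\ne j$. Hence
\[
   0\le\cf_H\cdot(y^*y)=\sum_i|f(s_i)|^2x_i^*x_i
    \le\norm{f}_\infty^2\sum_i x_i^*x_i
    =\norm{f}_\infty^2\,\cf_H\cdot(x^*x).
\]
As $\mnorm{\cf_H}=1$, this gives $\norm{\cf_H\cdot(y^*y)}\le\norm{f}_\infty^2$.
The lemma follows from \eqref{E:split} and \eqref{E:norm}.
\end{proof}

\begin{theorem}\label{T:main}
For $\phi\in P^1(G)$, each of the following conditions implies the others.
\begin{enumerate}
\item $M_\phi$ is uniformly mean ergodic.
\item $H_\phi$ is open and has finite index in $E_\phi$, and
      $\mnorm{\phi^n-\phi^n\cf_{E_\phi}}\to0$.
\item $H_\phi$ is open and $\phi$ is spread-out modulo $H_\phi$.
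\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Theorem \ref{T:spectrum}, $H$ is open,
$\mnorm{\phi_{[n]}-\cf_H}\le C/n$, and $1$ is isolated in
$\phi(G)\subseteq\sigma(M_\phi)$. By Lemma \ref{L:cosets}, $H$ has finite index
in the open subgroup $E$, and $|\phi|\le r<1$ outside $E$. The functions
$f_n=\phi^n(1-\cf_E)$ are constant on the left cosets of $H$, with
$\norm{f_n}_\infty\le r^n$ and $\mnorm{f_n}\le2$. Lemma \ref{L:key} yields
\[
   \mnorm{f_{2n+1}}^2=\mnorm{\phi^{n+1}f_n}^2
      \le nr^{2n}+\frac{4C^2}{n}\longrightarrow0 .
\]
Since $(\mnorm{f_n})_n$ is nonincreasing, (2) follows.

If (2) holds, then $v=\phi^k\cf_E$ is a finite linear combination of functions
$\cf_{sH}$, and $\mnorm{\phi^k-v}<1$ for large $k$. This gives (3).

Assume (3), say $\mnorm{\phi^k-v}<1$ with $v\in A(G/H)$. By density we may
suppose that $v$ vanishes outside a finite disjoint union
$F=s_1H\cup\dots\cup s_mH$. Then, in $MA(G)$,
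\[
   \phi^{kj}(1-\cf_F)=(\phi^k-v)^j(1-\cf_F)\longrightarrow0
   \qquad(j\to\infty).
\]
The norms $\mnorm{\phi^n(1-\cf_F)}$ are nonincreasing, so they tend to $0$, and
hence $\phi_{[n]}(1-\cf_F)\to0$. The remaining part
$\phi_{[n]}\cf_F=\sum_{i=1}^m\phi_{[n]}(s_i)\cf_{s_iH}$ converges because each
of its $m$ coefficients does. This proves (1).
\end{proof}

The behaviour of the powers can be read off from condition (2); compare
\cite[Theorem 3.3(ii) and Corollary 3.15]{GJR2}. We write $\T$ for the unit
circle.

\begin{corollary}\label{C:powers}
For $\phi\in P^1(G)$, each of the following conditions implies the others.
\begin{enumerate}
\item $(M_\phi^n)_n$ converges in norm.
\item $1$ is isolated in $\sigma(M_\phi)$, and it is the only point of
      $\sigma(M_\phi)\cap\T$.
\item $M_\phi$ is uniformly mean ergodic and $E_\phi=H_\phi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (1) the means converge too, so $1$ is isolated in $\sigma(M_\phi)$. Also,
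any $z\in\sigma(M_\phi)\cap\T$ satisfies
$|z-1|=|z^{n+1}-z^n|\le\mnorm{\phi^{n+1}-\phi^n}\to0$. Thus (2) holds.
Condition (2) implies (3) by Theorem \ref{T:spectrum} and the inclusion
$\phi(G)\subseteq\sigma(M_\phi)$. Under (3) we have $\phi^n\cf_E=\cf_H$, so
$\mnorm{\phi^n-\cf_H}\to0$ by Theorem \ref{T:main}.
\end{proof}

The argument is equally valid in the norm of $B(G)$; compare
\cite[Theorem 3.3(iii) and Corollary 3.12]{GJR2}.

\begin{corollary}\label{C:BG}
For $\phi\in P^1(G)$, each of the following conditions implies the others.
\begin{enumerate}
\item $(\phi_{[n]})_n$ converges in $B(G)$.
\item $1$ is isolated in the spectrum of $\phi$ in $B(G)$.
\item $H_\phi$ is open, and $\norm{\phi^k-v}_{B(G)}<1$ for some $k\ge1$ and
      $v\in A(G/H_\phi)$.
\end{enumerate}
The sequence $(\phi^n)_n$ converges in $B(G)$ exactly when these conditions
hold and $E_\phi=H_\phi$.
\end{corollary}

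\begin{proof}
Let $\omega$ be the universal representation of $G$. Then
$B(G)^*=W^*(G)=\omega(G)''$, with $\langle\omega(s),u\rangle=u(s)$, and
multiplication by $f\in B(G)$ has norm $\norm{f}_{B(G)}$ on the unital algebra
$B(G)$. So Subsection \ref{S:action} remains valid with $\omega$ in place of
$\lambda$ and with $B(G)$ in place of both $A(G)$ and $MA(G)$. With these
substitutions, the preceding proofs apply word for word.
\end{proof}

\begin{remark}\label{R:step}
The proof in \cite{GJR2} that (1) implies (3) in Theorem \ref{T:main} relies on
\cite[Lemma 3.9]{GJR2}, according to which the elements of $W^*(G)$ that are
continuous for $\mnorm{\cdot}$ form an algebra. That lemma is derived there
from the estimate
\[
   |\langle T_1T_2,\psi\rangle|
      \le\norm{T_1}'\,\norm{T_2}_{W^*(G)}\,\mnorm{\psi},
   \qquad\psi\in B(G),
\]
for two such elements, where $\norm{\cdot}'$ is the norm dual to
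$\mnorm{\cdot}$. Taking $T_1=\omega(e)$ and letting $T_2$ run over the unit
ball of the span of $\omega(G)$, this estimate would give
$\norm{\psi}_{B(G)}\le\mnorm{\psi}$ for all $\psi\in B(G)$, which holds only
for amenable groups \cite[Chapter 5]{KL}. We do not decide whether the lemma
itself is true in general. Theorem \ref{T:main} shows that
\cite[Theorem 3.11]{GJR2} is correct as stated in any case.
\end{remark}

\subsection{The means and quasi-compactness}

An operator is \emph{quasi-compact} if one of its powers is at distance less
than $1$ from a compact operator. Yosida and Kakutani \cite{YK} proved that the
means of a power bounded quasi-compact operator converge in norm to a
projection of finite rank. We use their theorem only for the next corollary,
which together with Theorem \ref{T:main} recovers \cite[Theorem 3.18]{GJR2}.

\begin{corollary}
For $\phi\in P^1(G)$, the operator $M_\phi$ is quasi-compact exactly when it is
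uniformly mean ergodic and $H_\phi$ is finite. In that case $G$ is discrete.
\end{corollary}

\begin{proof}
If $M_\phi$ is quasi-compact, its means converge in norm to a finite rank
projection. By Theorem \ref{T:spectrum}, $H$ is open and this projection is
$M_{\cf_H}$. Functions in $A(G)$ take arbitrary values on finite sets, so $H$
must be finite, and then $G$ is discrete. Conversely, if $M_\phi$ is uniformly
mean ergodic and $H$ is finite, Theorem \ref{T:main} shows that $E$ is finite
and that $\norm{M_\phi^n-M_{\phi^n\cf_E}}\to0$. The operators $M_{\phi^n\cf_E}$
have finite rank, so $M_\phi$ is quasi-compact.
\end{proof}

\end{document}
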